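\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\widetilde A}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\large\bf Self-injective Cluster Tilted Algebras and the Coxeter Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Abstract. Ringel has shown that the self-injective cluster tilted algebras form two series of representation-finite special biserial algebras. We give a simpler proof, valid over any field. The hammock calculations for the various Dynkin types are replaced by one count, which shows that $h+2$ divides $4n$, where $n$ is the rank and $h$ the Coxeter number. Both series are then read off from a few modules of type $D_n$.
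\end{quote}

Throughout, $k$ is an arbitrary field, algebras and modules are finite-dimensional over $k$, and $D$ is the $k$-duality. Paths are composed from left to right.

Cluster tilted algebras go back to Buan, Marsh and Reiten [BMR], and the self-injective ones were classified by Ringel [R]. Let $N_n$ be the path algebra of the oriented cycle with $n$ vertices, modulo the paths of length $n-1$. Let $M_m$ be given by the quiver with vertices $x_i,y_i$ $(i\in\Z/m)$ and arrows
$$
 x_i\xrightarrow{\ \alpha\ }x_{i+1},\qquad
 x_i\xrightarrow{\ \beta\ }y_i\xrightarrow{\ \beta\ }x_{i-1},
$$
with the relations $\alpha\beta=\beta\alpha=0$, and $\alpha^{m-1}=\beta^2$ as paths from $x_i$ to $x_{i-1}$.

\medskip\noindent
{\bf Theorem} (Ringel). {\it Up to Morita equivalence, the connected self-injective cluster tilted algebras are precisely
$$
 K,\qquad K\otimes_kN_n\quad(n\ge3),\qquad K\otimes_kM_m\quad(m\ge3),
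$$
where $K$ is a division $k$-algebra. They are representation-finite and special biserial.}
\medskip

The proof in [R] treats tame and wild types separately, and then goes through the Dynkin diagrams, using hammock functions to discard $\tau$-orbits. Later work on invariant cluster tilting objects also proceeds type by type [BIKR, G, BHH]. Below, each restriction is proved for all types at once, and the individual diagrams enter only through a table of Coxeter numbers and the exponents of $G_2$ and $E_8$.

The criterion $\tau^2T\cong T$, the use of periodicity in (1), and the restriction (3) to end vertices are Ringel's ideas; we include proofs. He also counts the elements of particular orbits, for instance in types $A_n$ and $E_7$, and our identity (2) is a uniform version of such counts. Related numerical consequences of the fractional Calabi--Yau property occur in [HI, DK]. Alternating sums over a $\tau$-orbit, as in (4), were used in [BKL] to study Grothendieck groups of cluster categories.

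\head{Preliminary considerations.}

Let $H$ be a hereditary algebra with $n$ simple modules. Put $\D=D^b(\md H)$, with Auslander--Reiten translation $\tau$, and let $F=\tau^{-1}[1]$. The cluster category $\C$ has the same objects as $\D$, and
$$\Hom_\C(Z,Z')=\bigoplus_{i\in\Z}\Hom_\D(Z,F^iZ').$$
In $\C$ we have $[1]\cong\tau$, and $\tau^2$ is a Serre functor. Every indecomposable object of $\C$ is represented by a unique module or shifted projective module $P[1]$, see [BMRRT, Section 1].

A {\it cluster tilting object} is a direct sum $T$ of $n$ pairwise non-isomorphic indecomposable objects of $\C$ with $\Hom_\C(T,\tau T)=0$. These are the objects given by the basic tilting modules over hereditary algebras derived equivalent to $H$ [BMRRT, 3.3]. Thus the basic cluster tilted algebras are the algebras $\A=\End_\C(T)^{\rm op}$. A product decomposition of $H$ induces one of $\A$, so we assume that $H$ is connected.

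The functor $\Hom_\C(T,-)$ induces an equivalence $\C/\add\tau T\to\md\A$ [BMR, 2.2; KR, 2.1]. It sends $T$ to $\A$ and, by Serre duality, $\tau^2T$ to $D\A$. Neither $T$ nor $\tau^2T$ shares a summand with $\tau T$, since $\Hom_\C(T,\tau T)=0=\Hom_\C(\tau T,\tau^2T)$. Hence {\it $\A$ is self-injective exactly when $\tau^2T\cong T$.}

We write $[Z]$ for the class of $Z$ in $K_0(\D)=K_0(H)$, and $\Phi$ for the Coxeter transformation, so that $\Phi[Z]=[\tau Z]$ for $Z$ in $\D$. The indecomposable projective, injective and simple modules at a vertex $c$ are $P(c)$, $I(c)$ and $S(c)$. In $\D$ we have $\tau P(c)=I(c)[-1]$.

\head{Exclusion of the other types.}

Suppose that $T$ is a cluster tilting object with $\tau^2T\cong T$.

\medskip
(1) {\it $H$ is representation-finite.} Otherwise the preprojective modules, the preinjective modules and the objects $P(c)[1]$ lie in infinite $\tau$-orbits of $\C$. The summands of $T$ are $\tau$-periodic, so $T$ is a regular tilting module. The classes of the summands of a tilting module form a basis of $K_0(H)$ [HR], and here $\Phi^2$ permutes this basis. Thus $\Phi^r=1$ for some $r\ge1$. But then the module $\tau^{r-1}I(c)$ has class $\Phi^{-1}[I(c)]=-[P(c)]$, which is impossible.

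\medskip
So the valued graph $\Delta$ of $H$ is a Dynkin diagram; let $h$ be its Coxeter number. We use the standard description of $\D$ in this case [DR, H]. Its Auslander--Reiten quiver is $\Z\Delta$, with one infinite $\tau$-orbit for each vertex. Every indecomposable object $Z$ has a division ring as endomorphism ring, and
$$Z[2]\cong\tau^{-h}Z.$$
(To see this formula in the valued case as well, recall that the indecomposable objects modulo $[2]$ correspond bijectively to the roots [DR], and that the roots form $n$ orbits under $\Phi$, each of length $h$ [B, VI.1.11, Prop.~33].) In particular, $\Phi^h=1$.

Let $\T$ be the set of isomorphism classes of indecomposable objects of $\D$ which become summands of $T$ in $\C$. It is the union of $n$ infinite $F$-orbits, and it is stable under $\tau^2$. If $Z\in\T$ and $i+j$ is odd, then $\tau^jZ[i]$ becomes a summand of $\tau T$ in $\C$. Therefore
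\begin{equation}\tag{$*$}
 \Hom_\D(Z,\tau^jZ[i])=0\qquad\text{for $Z\in\T$ and $i+j$ odd.}
\end{equation}
Let $b$ be the number of $\tau$-orbits of $\D$ which meet $\T$.

\medskip
(2) {\it The number $h$ is even, and $4n=b(h+2)$.} Since $T$ and $\tau T$ share no summand, $\T$ contains exactly every second element of each of these $b$ orbits. Now $F^2=\tau^{-2}[2]$ acts on objects as $\tau^{-(h+2)}$, and it preserves $\T$. So $h$ is even, and $\T$ consists of $b(h+2)/2$ orbits under $F^2$. On the other hand, its $n$ orbits under $F$ split into $2n$ orbits under $F^2$.

\medskip
(3) {\it If the $\tau$-orbit of $P(c)$ meets $\T$, then $c$ has at most one neighbor in $\Delta$.} Take $Z\in\T$ in this orbit, and the Auslander--Reiten triangle $Z\to E\to\tau^{-1}Z\to Z[1]$. By $(*)$, the map $\End_\D(Z)\to\Hom_\D(Z,E)$ is surjective. So $\Hom_\D(Z,E)$ has dimension at most one over $\End_\D(Z)$. But each neighbor of $c$ contributes a summand of $E$ which receives a non-zero map from $Z$.

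\medskip
(4) {\it $\Phi$ has the eigenvalue $-1$.} Take $Z\in\T$ and put $v=\sum_{j=0}^{h-1}(-\Phi)^j[Z]$. As $(-\Phi)^h=1$, we have $\Phi v=-v$. The Euler form gives
$$
 \langle[Z],v\rangle=\sum_{j=0}^{h-1}\ \sum_{i\in\Z}(-1)^{i+j}\dim_k\Hom_\D(Z,\tau^jZ[i]).
$$
By $(*)$ no term is negative, and the term $i=j=0$ is positive. So $v\ne0$.

\medskip
According to (2), the entry for $\Delta$ in the last row of the following table has to be an integer.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
 \Delta & A_n & B_n,C_n\ (n\ge2) & D_n & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
 h & n+1 & 2n & 2n-2 & 12 & 18 & 30 & 12 & 6\\
 \frac{4n}{h+2} & 4-\frac{12}{n+3} & 2-\frac{2}{n+1} & 2 & \frac{12}{7} & \frac75 & 1 & \frac87 & 1
\end{array}
$$
This leaves $A_1$, $A_3$, $A_9$, $D_n$, $E_8$ and $G_2$. For $A_9$ we get $b=3$, contrary to (3). For $E_8$ and $G_2$ the eigenvalues of $\Phi$ are the primitive $h$-th roots of unity [B, Plates VII and IX], contrary to (4). Writing $D_3$ for $A_3$, we have shown that {\it $\Delta$ is $A_1$, or $D_n$ with $n\ge3$.}

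\head{The cases that occur.}

In type $A_1$, the algebra $H$ is Morita equivalent to a division algebra $K$. The indecomposable objects of $\C$ are $K$ and $K[1]$, and $\A\cong K$.

Now let $\Delta=D_n$ with $n\ge3$, and let $H$ be basic. Since $\Delta$ is a tree with trivial valuation, choosing a generator of the bimodule on each edge identifies the division rings at all vertices with one division algebra $K$. Reflection functors allow us to choose the orientation without changing $\D$. So we may take $H=K\otimes_kH_0$, where the $H_0$-modules are the $k$-representations of the quiver
$$
 (n-2)\to\cdots\to2\to1\ \begin{matrix}\nearrow\\ \searrow\end{matrix}\ \begin{matrix}a\phantom{'}\\[14pt] a'\end{matrix}
$$
The functor $K\otimes_k-$ between the derived categories commutes with the shift, and also with $\tau$, because $DK\cong K$ as a bimodule. It matches up the indecomposable projectives, hence all indecomposable objects, and it tensors every morphism space with $K^{\rm op}$. So it matches up the $\tau^2$-stable cluster tilting objects, and replaces $\A$ by $K\otimes_k\A$. We may therefore assume that $K=k$.

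For $0\le j\le n-2$, let $X_j$ be the uniserial module with composition factors at the vertices $a,1,\dots,j$, and define $X'_j$ in the same way using $a'$. Let $Y_0=P(n-2)$, and $Y_j=S(j)$ for $1\le j\le n-2$. Finally, put
$$X_{n-1}=P(a')[1],\qquad X'_{n-1}=P(a)[1],\qquad Y_{n-1}=P(n-2)[1],$$
and read all indices modulo $n$. Then we have in $\C$
$$
 \tau X_j=X'_{j-1},\qquad \tau X'_j=X_{j-1},\qquad \tau Y_j=Y_{j-1}.
$$
For $j=0$ and $j=-1$, this says that $\tau P(c)=P(c)[1]$ and $\tau^2P(c)=I(c)$. For the other $j$, apply the Nakayama functor to the projective presentations $X_j=P(j)/P(a')$, $X'_j=P(j)/P(a)$ and $Y_j=P(j)/\rad P(j)$. Thus, if $\rho$ denotes the symmetry exchanging $a$ and $a'$, the autoequivalence $\varphi=\rho\tau^{-1}$ of $\C$ raises all indices by one and keeps the letters.

Morphisms in $\C$ starting at $P(c)$ are immediate: $\Hom_\C(P(c),L)$ is the vector space at $c$ if $L$ is a module, and is zero if $L$ is a shifted projective. Apply this to $X_0=P(a)$ and $Y_0=P(n-2)$, and translate by $\varphi$.

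\medskip
(5) {\it Up to exchanging $X$ and $X'$, the non-zero morphism spaces between our $3n$ objects are the following, and each is one-dimensional:}
$$
 X_i\to X_j\ \ (j\ne i-1),\qquad X_i\to Y_i,\qquad Y_i\to X_{i-2},\qquad Y_i\to Y_i,\qquad Y_i\to Y_{i-2}.
$$

(6) {\it Non-zero maps have a non-zero composite along each of the chains}
$$
 X_i\to X_{i+1}\to\cdots\to X_{i+n-2},\qquad X_i\to Y_i\to X_{i-2},\qquad Y_i\to X_{i-2}\to Y_{i-2}.
$$
Indeed, we may assume that $i=0$. By (5), the maps are then scalar multiples of the obvious module homomorphisms. These are bijective at the vertex $a$ in the first two chains, and at the vertex $n-2$ in the third.

\medskip
Now we determine $T$. By (3), its summands are among our $3n$ objects, and $\tau^2T\cong T$ means that they are closed under $j\mapsto j+2$. They are not all of the form $Y_j$, since $\tau Y_j=Y_{j-1}$. Applying $\rho$ and $\varphi$, we may assume that $X_0$ is a summand, and with it every $X_{2i}$. By (5), the condition $\Hom_\C(X_0,\tau T)=0$ forbids $Y_1$ and all $X'_j$ with $j\ne0$. It therefore forbids all $Y_{2i+1}$, and also $X'_0$, which would bring $X'_2$ with it. As $T$ has $n$ summands, two possibilities remain.

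\medskip
{\bf 1. The case $T=\bigoplus_jX_j$.} This object is cluster tilting, since $\tau T=\bigoplus_jX'_j$ receives no non-zero map from $T$. Send the arrows of the oriented cycle to non-zero maps $X_j\to X_{j+1}$. Paths of length $n-1$ go to zero by (5), so we get a homomorphism $N_n\to\A$. The shorter paths have non-zero images by (6), exactly one in each non-zero space $\Hom_\C(X_i,X_j)$. Hence $\A\cong N_n$.

\medskip
{\bf 2. The case $n=2m$ and $T=\bigoplus_{i\in\Z/m}(X_{2i}\oplus Y_{2i})$.} Here $\tau T$ is the sum of the $X'_j$ and $Y_j$ with $j$ odd, so $T$ is cluster tilting by (5). Choose non-zero maps
$$
 X_{2i}\xrightarrow{\ \alpha\ }X_{2i+2},\qquad X_{2i}\xrightarrow{\ \beta\ }Y_{2i}\xrightarrow{\ \beta\ }X_{2i-2}.
$$
By (5) we have $\alpha\beta=\beta\alpha=0$, and by (6) all composites $\alpha^{m-1}$ and $\beta^2$ are non-zero. After rescaling each map $X_{2i}\to Y_{2i}$, we have $\alpha^{m-1}=\beta^2$ in the one-dimensional space $\Hom_\C(X_{2i},X_{2i-2})$. This defines a homomorphism $M_m\to\A$.

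The relations of $M_m$ imply that $\alpha^m=\beta^3=0$. So $M_m$ is spanned by the paths $1,\alpha,\dots,\alpha^{m-1},\beta$ starting at the $x_i$ and the paths $1,\beta,\beta^2$ starting at the $y_i$. Their images are non-zero, and by (5) there is exactly one in each non-zero morphism space between summands of $T$. Hence $\A\cong M_m$. For $m=2$ the relation $\alpha=\beta^2$ eliminates $\alpha$, and $M_2\cong N_4$.

\medskip
In both cases $\tau^2T\cong T$, so all the algebras listed in the theorem are self-injective and cluster tilted. They are representation-finite because $\C$ has only finitely many indecomposable objects. They are special biserial because at most two arrows start or end at any vertex, and in $M_m$ an arrow composes non-trivially only with arrows of the same name. This completes the proof.

\head{References}

\begin{list}{}{\setlength{\labelwidth}{2cm}\setlength{\leftmargin}{2.2cm}\setlength{\itemsep}{0pt}}\small
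\item[{[B]}] Bourbaki: Lie groups and Lie algebras, Chapters 4--6. Springer (2002).
\item[{[BHH]}] Bin, Han, Hu: Higher cluster tilting objects in locally finite triangulated categories. arXiv:2607.19916.
\item[{[BIKR]}] Burban, Iyama, Keller, Reiten: Cluster tilting for one-dimensional hypersurface singularities. Adv. Math. 217 (2008), 2443--2484.
\item[{[BKL]}] Barot, Kussin, Lenzing: The Grothendieck group of a cluster category. J. Pure Appl. Algebra 212 (2008), 33--46.
\item[{[BMR]}] Buan, Marsh, Reiten: Cluster-tilted algebras. Trans. Amer. Math. Soc. 359 (2007), 323--332.
\item[{[BMRRT]}] Buan, Marsh, Reineke, Reiten, Todorov: Tilting theory and cluster combinatorics. Adv. Math. 204 (2006), 572--618.
\item[{[DK]}] Darp\"o, Kringeland: Classification of the $d$-representation-finite symmetric $k$-algebras of finite representation type. arXiv:2103.15380.
\item[{[DR]}] Dlab, Ringel: Indecomposable representations of graphs and algebras. Mem. Amer. Math. Soc. 173 (1976).
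\item[{[G]}] Grimeland: Periodicity of cluster tilting objects. arXiv:1601.00314.
\item[{[H]}] Happel: Triangulated categories in the representation theory of finite dimensional algebras. London Math. Soc. Lecture Note Series 119 (1988).
\item[{[HI]}] Herschend, Iyama: $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras. Bull. London Math. Soc. 43 (2011), 449--466.
\item[{[HR]}] Happel, Ringel: Tilted algebras. Trans. Amer. Math. Soc. 274 (1982), 399--443.
\item[{[KR]}] Keller, Reiten: Cluster-tilted algebras are Gorenstein and stably Calabi--Yau. Adv. Math. 211 (2007), 123--151.
\item[{[R]}] Ringel: The self-injective cluster-tilted algebras. Arch. Math. 91 (2008), 218--225. Our comparison is with the version arXiv:0705.3903.
\end{list}

\end{document}
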